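\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Ancient Ricci flows on surfaces with cone points]
{Classification of ancient compact solutions to the Ricci flow on surfaces with cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ancient solutions of the angle-preserving Ricci flow on a sphere with
any finite number of cone points of arbitrary angles less than $2\pi$. Apart from the
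solutions of constant curvature there are three families. One emerges from a shrinking
soliton whose cone point splits, and two emerge from flat metrics with one or two
cylindrical ends. We determine which solutions occur and prove their uniqueness, without
assuming symmetry or curvature bounds. The result covers the teardrop and football
orbifolds. Without cone points it is the theorem of Daskalopoulos, Hamilton and Sesum.
\end{abstract}

\maketitle

\section{Introduction}

We study ancient solutions of the Ricci flow $\partial_tg=-Rg$ on a compact surface with
cone points whose angles are kept fixed. Daskalopoulos, Hamilton and Sesum \cite{DHS}
proved that on the smooth sphere the only ones are the contracting spheres and the
King-Rosenau solutions \cite{K,R}. Their theorem passes to orbifolds covered by a smooth
sphere. It does not apply to the remaining orbifolds, or to general cone angles.

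Fix \emph{weights} $a_p\in[0,1)$, $p\in S^2$, all but finitely many of them zero. The
points with $a_p>0$ are called \emph{marked}, and the cone angle at $p$ is
$2\pi(1-a_p)$. Set
$$|a|=\sum_pa_p,\qquad \chi=2-|a|,\qquad b_p=|a|-a_p,\qquad
\rho=\prod_p d(\cdot,p)^{2a_p},$$
where $d$ is the chordal distance on the unit sphere. For $g=u\,g_{S^2}$ the flow reads
\begin{equation}\label{eqn-u}
u_t=\Delta\log u-2 .
\end{equation}

\begin{defn}
A solution with weights $a$ is a positive function $u$ which is smooth and satisfies
\eqref{eqn-u} away from the marked points, and for which $\psi:=\log(\rho u)$ is bounded
on compact time intervals. It is ancient if it is defined on some $(-\infty,T)$.
\end{defn}

Ancient solutions have $R\ge0$ (Lemma \ref{lem-comp}). Hence none exist if $\chi<0$, and
they are flat and static if $\chi=0$. We assume $\chi>0$ from now on. After a translation
in time, an ancient solution then extends to $(-\infty,0)$ and has area $4\pi\chi|t|$
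(Lemma \ref{lem-exist}). We always use this normalization, which is preserved by the
\emph{parabolic rescalings} $\la\,g(t/\la)$.

The classical self-similar examples are the following.
\begin{enumerate}[a.]
\item \textbf{Constant curvature.} These are the flows $|t|\,g_1$ with $R(g_1)=1$. They
exist precisely when there are no marked points, or two of equal weight, or at least
three with $a_p<b_p$ for all $p$ \cite{T1,T2,LT}.
\item \textbf{Hamilton's solitons} \cite{Ha,W,Ra}. For $0\le b'<b<1$ there is a
rotationally symmetric shrinking soliton $S_{b,b'}$ with weight $b$ at $0$ and weight $b'$
at $\infty$. It is recalled in Section \ref{sec-lyap}.
\end{enumerate}

Our main result is a complete classification.

\begin{thm}\label{thm-main}
Every ancient solution with weights $a$ is of exactly one of the following kinds.
\begin{enumerate}[\rm(i)]
\item It has constant curvature.
\item There is a point $p$ with $a_p<b_p<1$ such that the following holds in a
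stereographic coordinate $z$ with $p=\infty$ and a marked point at $0$. For some
$r(t)\to\infty$, the flows $|t|^{-1}g(|t|\,\cdot)$, written in the coordinate $z/r(t)$,
converge to $S_{b_p,a_p}$ as $t\to-\infty$.
\item There is a point $p$ with $b_p=1$ such that, with $p=\infty$ and for some $c>0$,
$$g(t)\to c\prod_{x\ne p}|z-x|^{-2a_x}\,|dz|^2\qquad\text{as }t\to-\infty .$$
\item There are points $p\ne p'$ such that no other point is marked and, with $p=\infty$,
$p'=0$ and for some $c>0$, we have $g(t)\to c\,|z|^{-2}|dz|^2$ as $t\to-\infty$.
\end{enumerate}
Conversely, every point $p$ with $a_p<b_p<1$ or $b_p=1$, and every pair $\{p,p'\}$
containing all marked points, arises from an ancient solution. This solution is unique up
to parabolic rescaling and, in case {\rm(iv)}, the dilations $z\mapsto\la z$.
\end{thm}

The points $p,p'$ need not be marked. In case (ii) the solution is a soliton if only one
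point other than $p$ is marked. Otherwise it is not a soliton, and at the scale
$\sqrt{|t|}$ the marked points other than $p$ collide as $t\to-\infty$. In cases (iii) and
(iv) each cylindrical end is closed off by a receding cigar, whose tip has the prescribed
angle.

If $a=0$, only (i) and (iv) occur. The King-Rosenau solutions are of kind (iv), so we
recover the theorem of \cite{DHS}, with a different proof. For orbifolds we obtain:

\begin{cor}\label{cor-orb}
On a teardrop $S^2(n)$, $n\ge2$, or a football $S^2(m,n)$, $m\neq n$, there are exactly two
ancient Ricci flows up to isometry, time translation and parabolic rescaling: Hamilton's
soliton, and a rotationally symmetric solution of kind {\rm(iv)}.
\end{cor}

\begin{rem}
The proof that $R\geq 0$ works on any closed surface. So an ancient solution which is not
flat lives on $S^2$ or on $\mathbb{RP}^2$, and in the second case Theorem \ref{thm-main}
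applies to the double cover. Angles greater than $2\pi$ are not treated here.
\end{rem}

\begin{rem}
The forward behavior of this flow is well understood. See \cite{W,CW} for orbifolds and
\cite{Y,MRS,PSSW1,PSSW2,Ra} for cone points. In particular Phong, Song, Sturm and Wang
\cite{PSSW1,PSSW2} showed that when $a_p>b_p$ the other marked points collide
\emph{forward} in time. Case (ii) is a backward counterpart of this. Some explicit
conical flows appear in \cite{Fo}. Recent classifications of ancient flows concern disks
with boundary \cite{BCD} and flows emerging from a smooth compact shrinker \cite{CL,Li}.
The latter do not cover case (ii), where the singular set changes in the limit. To our
knowledge neither Theorem \ref{thm-main} nor Corollary \ref{cor-orb} was known.
\end{rem}

The King-Rosenau solution is identified in \cite{DHS} through a third order quantity which
vanishes on its explicit formula. We have no such formula for unequal angles, and we work
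instead with a potential for the area form. From \cite{DHS} we take the study of the
monotone backward limit by estimates of Brezis-Merle type \cite{BM}. The paper is
organized as follows.
\begin{enumerate}[i.]
\item Section \ref{sec-apriori} contains comparison principles, compactness, and area
estimates.
\item In Section \ref{sec-lyap} we introduce a Lyapunov functional which is stationary
only on solitons.
\item In Section \ref{sec-limit} we show that a thin neck keeps a bounded circumference
backward in time, and deduce the alternative (i)--(iv).
\item Section \ref{sec-ends} proves existence and uniqueness in cases (iii) and (iv).
\item Section \ref{sec-soliton} does the same in case (ii).
\end{enumerate}

\subsection{Change of variables}
On $S^2$, the operators $\Delta,\nabla$ and unlabelled integrals refer to the unit round
metric. A \emph{coordinate} is a M\"obius coordinate $z$. To write a solution in a new
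coordinate is to pull it back by a M\"obius map; this moves the marked points, and $\rho$
is redefined accordingly. We write
$$g=\bar u\,|dz|^2=\hat u\,(ds^2+d\theta^2)$$
on the plane and on a cylinder. Both $\bar u$ and $\hat u$ satisfy $v_t=\Delta\log v$ for
the flat Laplacian. The area of a set $U$ in $g(t)$ is $A(U,t)$, and $B_r=B(0,r)$. The
Dirac mass at $p$ is $[p]$.

\section{A priori estimates}\label{sec-apriori}

Away from the marked points $\Delta\log\rho=-|a|$, so $u_t=\Delta\psi-\chi$. For a finite
set $P$ we will use the logarithmic cutoffs $\eta_j$. They vanish near $P$, increase to
$1$ off $P$, and satisfy $\int(|\nabla\eta_j|+|\Delta\eta_j|)\to0$.

\begin{lem}\label{lem-comp}
\begin{enumerate}[\rm(a)]
\item Let $\delta$ be bounded, and smooth off a finite set $P$. If
$\delta_t\le\omega^{-1}\Delta\delta$ off $P$, where $\omega\ge c>0$, then $\delta$ obeys
the maximum principle, on $S^2$ or on a subdomain.
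\item The area of a solution has derivative $-4\pi\chi$. For two solutions with the same
weights, $\int(u-\tilde u)^+$ is nonincreasing.
\item For a solution defined for $t>t_0$, the function $\psi-\log(t-t_0)$ is nonincreasing
in $t$. An ancient solution has $u_t\le0$, that is, $R\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the usual principle to $\delta+\e\sum_{P}\log d(\cdot,p)-C\e t$ and let
$\e\to0$. For (b), test $u_t=\Delta\psi-\chi$ and Kato's inequality
$\partial_t(u-\tilde u)^+\le\Delta(\psi-\tilde\psi)^+$ against $\eta_j$. Part (c) is the
scaling argument for the Aronson-B\'enilan inequality \cite{AB}. For $t_1>t_0$ and
$\la>1$, the solution $\la u(t_1+(t-t_1)/\la)$ dominates $u$ at $t_1$, hence afterwards by
(b). Let $t_1\to t_0$, and in the ancient case let $t_0\to-\infty$.
\end{proof}

Normalize time so that the area is $4\pi\chi|t|$. Since $u\in L^q$ for some $q>1$, there is
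a continuous \emph{potential} $\varphi$, unique up to a constant, with
\begin{equation}\label{eqn-pot}
\Delta\varphi=u-\chi|t|,\qquad \varphi_t=\psi .
\end{equation}
For two solutions, $\delta=\tilde\varphi-\varphi$ satisfies
\begin{equation}\label{eqn-diff}
\omega\,\delta_t=\Delta\delta,\qquad \omega=\frac{\tilde u-u}{\log\tilde u-\log u},
\end{equation}
and $\omega$ lies between $u$ and $\tilde u$. So Lemma \ref{lem-comp}(a) applies to
$\delta$.

\begin{lem}\label{lem-exist}
Let $u_0$ have area $4\pi\chi|t_0|$ and let $\log(\rho u_0)$ be bounded. There is a unique
solution on $(t_0,0)$ whose potential converges uniformly, as $t\to t_0$, to a potential of
$u_0$. On $(t_0,t_1]$ we have $|\psi|\le C$, where $C$ depends only on $\chi,t_0,t_1$,
$\sup|\log\rho u_0|$, and an $L^q$ bound for $1/\rho$ with $q>1$.
\end{lem}

\begin{proof}
The estimates are standard in the K\"ahler-Ricci flow \cite{TZ}. Replace $\rho$ by
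$\prod(d(\cdot,p)^2+\e)^{a_p}$ and $\log(\rho u_0)$ by uniformly bounded smooth
approximations, keeping the area. Solve $\varphi_t=\log(\rho(\chi|t|+\Delta\varphi))$ with
$\varphi(t_0)$ of mean zero, hence uniformly bounded. Then
$$(\partial_t-u^{-1}\Delta)\psi=-\chi/u\le0,\qquad
(\partial_t-u^{-1}\Delta)(\varphi+|t|\psi+t)=0 .$$
The first relation bounds $\psi$, and so $\varphi$, from above. The second then bounds
$\psi$ from below. By the Krylov-Safonov and Schauder estimates the approximate solutions
exist up to $t=0$, and they subconverge smoothly off the marked points. Uniqueness follows
from \eqref{eqn-diff}.
\end{proof}

\begin{lem}\label{lem-cpt}
Let $u_k$ be solutions on $[t_0,0)$ whose weights are M\"obius images of $a$. Assume that
the marked points converge, and that the limiting weights $a^\infty$, obtained by adding
the weights of colliding points, are all less than $1$. If $\osc\varphi_k(t_0)\le C$, then
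a subsequence converges to a solution with weights $a^\infty$ in the following sense. On
compact subintervals of $(t_0,0)$, the $\psi_k$ are uniformly bounded, the $\varphi_k$
converge uniformly after adding constants, and the $u_k$ converge in $L^q$ for some $q>1$
and smoothly off the limiting marked points.
\end{lem}

\begin{proof}
The functions $1/\rho_k$ are bounded in some $L^q$, $q>1$. Comparing with the solution of
Lemma \ref{lem-exist} with initial value $c_k/\rho_k$, we find that the normalized
$\varphi_k$ are locally uniformly bounded. By Lemma \ref{lem-comp}(c), $\psi_k$ lies
between forward and backward difference quotients of $\varphi_k$, up to a bounded error.
So $\psi_k$ is bounded. Elliptic $W^{2,q}$ estimates and interior parabolic estimates give
the rest.
\end{proof}

All convergence of flows below is in this sense. For the remainder of the section let $u$
be ancient. Define the measures
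$$\kappa_t=\frac{R\,dA}{4\pi},\qquad \mu_t=\kappa_t+\sum_p a_p[p].$$
Testing against $\eta_j$ shows that they have masses $\chi$ and $2$, and that
$\Delta\log\bar u=-4\pi\mu_t$ on $\mathbb C$. Moreover
\begin{equation}\label{eqn-area}
A(U,t')-A(U,t)=4\pi\int_{t'}^t\kappa_\tau(U)\,d\tau\qquad(t'<t).
\end{equation}
For a disk $B=B(x,r)$ put
$$E(B)=r^2\exp\Big(\frac1{2\pi r}\int_{\partial B}\log\bar u\Big).$$
The number $E(B_r)$ is unchanged if $B_r$ is replaced by its exterior and $z$ by $1/z$.

\begin{lem}\label{lem-E}
With absolute constants $C$, the following hold at each time.
\begin{enumerate}[\rm(a)]
\item $r^2\bar u\ge E(B)/16$ on $\overline B$.
\item $\mu(B)\ge1-C\,E(B)/A(B(x,r/2))$.
\item $\dfrac{d\log E(B(x,r))}{d\log r}=2\big(1-\mu(B(x,r))\big)$ for almost every $r$.
\item $E(B(x,r))\le C\,r^{2(1-\mu(B_1))}E(B_1)$ if $|x|\le\frac12$, $r\le\frac14$.
\end{enumerate}
Also, $E(B)/E(B_1)$ is bounded above and below in terms of $x$ and $r$, locally uniformly.
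\end{lem}

\begin{proof}
After scaling $B$ to $B_1$, the Riesz representation reads
$$\log\frac{\bar u(z)}{E(B_1)}=-2\int_{|\xi|<1}\log|z-\xi|\,d\mu(\xi)
-2\int_{|\xi|\ge1}\log|1-z/\xi|\,d\mu(\xi).$$
This gives (a). The last integral is bounded for $|z|\le3/4$. If $m=\mu(B_1)<1$, Jensen's
inequality gives, as in \cite{BM},
$$A(B_{1/2})\le CE(B_1)\sup_\xi\int_{B_{1/2}}|z-\xi|^{-2m}\le \frac{CE(B_1)}{1-m},$$
which is (b). The other statements follow because the mean of $\log|z-\xi|$ over
$\partial B(x,r)$ is $\log\max(r,|x-\xi|)$.
\end{proof}

\begin{lem}\label{lem-conc}
If $\mu(B_1)\le1+\eta$ with $0\le\eta\le1/4$, there is a point $x$ such that
$$A\big(B_{1/2}\setminus B(x,e^{-\ell})\big)\le C\ell\, e^{2\eta\ell}E(B_1)
\qquad\text{for all }\ell\ge1 .$$
\end{lem}

\begin{proof}
Let $\overline B(x,r_1)$ be a smallest closed disk, possibly a point, whose intersection
with $B_1$ has mass at least $3/4$. If there is none, take $x=0$ and $r_1=\infty$. For
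$z\in B_{1/2}\setminus\{x\}$ let $r(z)=\min(1,|z-x|)/8$. Either $r(z)<r_1$, or $B(z,r(z))$
misses $\overline B(x,r_1)$. In both cases $\mu(B(z,r(z)))\le3/4$. Parts (b) and (d) of
Lemma \ref{lem-E} give $A(B(z,r(z)/2))\le Cr(z)^{-2\eta}E(B_1)$. The set in question is
covered by $C\ell$ such disks, with $r(z)\ge e^{-\ell}/8$.
\end{proof}

\section{Lyapunov functional and solitons}\label{sec-lyap}

Let $u$ be ancient. The bounded function $f=\psi+\varphi/|t|$ satisfies
$\Delta_gf=|t|^{-1}-R$. Define
$$Z=\int e^{-f}dA,\quad d\nu=\frac{e^{-f}dA}Z,\quad \bar f=\int f\,d\nu,\quad
H(t)=\log\frac{4\pi\chi|t|}{Z}-\bar f .$$
This is the $H$-functional of K\"ahler geometry; see \cite{He} for its monotonicity in the
smooth case. It is the entropy of $\nu$ relative to the normalized area. So $H\ge0$, with
equality only when the curvature is constant. It is invariant under M\"obius maps and
parabolic rescaling, and continuous under the convergence of Lemma \ref{lem-cpt}.

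\begin{lem}\label{lem-H}
The function $H$ is locally absolutely continuous, and
$$H'(t)=|t|^{-1}\Var_\nu(f)-\int|\nabla f|_g^2\,d\nu .$$
\end{lem}

\begin{proof}
Test $\Delta e^{-f}=e^{-f}(|\nabla f|^2-\Delta f)$ against $\eta_j$. Since
$\Delta f\in L^1$, this shows that $f\in H^1$ and
$\int\Delta_gf\,d\nu=\int|\nabla f|_g^2d\nu$. The density of $\nu$ is
$e^{-\varphi/|t|}/(\rho Z)$. Hence
$$(\log Z)'=-\bar f/|t|,\qquad \partial_t\nu=-(f-\bar f)\nu/|t|,\qquad f_t=-R+f/|t| .$$
As $\int R\,d\nu$ is locally bounded in time, Fubini's theorem yields
$H'=\int(R-|t|^{-1})\,d\nu+|t|^{-1}\Var_\nu(f)$.
\end{proof}

The next lemma is Futaki's weighted Poincar\'e inequality \cite{Fu}, with cone points.

\begin{lem}\label{lem-poinc}
For real $h\in H^1$ we have $\Var_\nu(h)\le|t|\int|\nabla h|_g^2d\nu$. If equality holds and
$h$ is not constant, then in some coordinate $z=e^{s+i\theta}$ the metric is rotationally
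symmetric, only $0$ and $\infty$ can be marked, and $\nabla^gh$ is a constant multiple of
$\partial_s$.
\end{lem}

\begin{proof}
On complex functions, the form $4\int|h_{\bar z}|^2e^{-f}dx\,dy$ is comparable to the
Dirichlet integral. On real ones it equals $\int|\nabla h|^2e^{-f}$. Since $H^1$ embeds
compactly in $L^2(e^{-f}dA)$, the form has discrete spectrum. Let $h$ be an eigenfunction
with eigenvalue $\la>0$, and put $\Omega=\bar ue^{-f}$ and $X=h_{\bar z}/\bar u$. Then
$-4(\Omega X)_z=\la h\Omega$. Divide by $\Omega$, differentiate in $\bar z$, and use
$4(\log\Omega)_{z\bar z}=-\bar u/|t|$. Off the marked points this gives
\begin{equation}\label{eqn-boch}
-4(\Omega X_{\bar z})_z=(\la-|t|^{-1})\,\bar u\,\Omega X .
\end{equation}

Near a point $z=0$ of weight $a_0>0$, the function $Y=\Omega X=e^{-f}h_{\bar z}\in L^2$ has
$Y_z\in L^q$ for all $q<1/a_0$. As $a_0<1$, elliptic regularity and Sobolev's inequality
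give $Y\in L^{q'}$ for some $q'>2/a_0$. By H\"older's inequality,
$$r^{-2}\int_{B_r}|X|^2\Omega\le Cr^{2a_0-2}\int_{B_r}|Y|^2\to0\qquad\text{as }r\to0 .$$
We may therefore multiply \eqref{eqn-boch} by $\bar X$ and the square of an ordinary cutoff
at scale $r$, integrate, and let $r\to0$. We obtain $\la\ge|t|^{-1}$, and equality forces
$X_{\bar z}=0$. In that case $|z|^{-2a_0}X\in L^{q'}$ shows that the holomorphic field
$X\partial_z$ extends by zero to the marked points.

A real $h$ attaining equality is an eigenfunction, up to an additive constant. So
$J\nabla^gh$ is a holomorphic Killing field vanishing at the marked points. Its flow
preserves the area measure, hence is relatively compact in the M\"obius group, hence is
conjugate to a group of rotations.
\end{proof}

Thus $H$ is nonincreasing. Suppose that equality holds for $h=f$ at time $t$, with $f$
nonconstant. Let $b,b'$ be the weights at $0,\infty$, and put $\al=2(1-b)$, $\al'=2(1-b')$.
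With $U=\hat u/|t|$ we have $f_s=\gamma U$ for a constant $\gamma\ne0$, and the equation
for $f$ becomes $\gamma U'=U+(\log U)''$. As a function of $x=\int_{-\infty}^sU$, the
quantity $y=U$ solves
$$y'=\gamma y+\al-x,\qquad y(0)=y(\al+\al')=0 .$$
This is solvable exactly when $\int_0^{\al+\al'}(\al-x)e^{\gamma(\al-x)}dx=0$. That condition
determines $\gamma$ uniquely, and $\gamma$ has the sign of $b-b'$. Exchanging the poles if
necessary, we have $b>b'$ and $\gamma>0$. The flow starting from this metric is, up to a
dilation,
\begin{equation}\label{eqn-sol}
S_{b,b'}:\qquad \hat u(s,t)=|t|\,U(s-\gamma\log|t|).
\end{equation}
We normalize it so that half of the area lies in $B_1$ at $t=-1$. Its function $\psi$ is
continuous on $S^2\times(-\infty,0)$. We have shown:

\begin{cor}\label{cor-sol}
An ancient solution on which $H$ is a positive constant is some $S_{b,b'}$, in a suitable
coordinate. On $S_{b,b'}(-1)$ the operator $-\Delta_g+\nabla^g f\cdot\nabla$, acting on real
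functions in $L^2(\nu)$, has simple eigenvalues $0$ and $1$ with eigenfunctions $1$ and
$f-\bar f$. The rest of its spectrum lies in $[1+\e_1,\infty)$ for some $\e_1>0$.
\end{cor}

\begin{proof}
For the first statement apply the preceding discussion at a sequence of times tending to
$-\infty$, and use forward uniqueness. On the soliton $H'=0$, so $f-\bar f$ is an
eigenfunction. The eigenvalue $1$ is simple because the metric is not round, and so has
only one rotation axis.
\end{proof}

\section{The backward limit}\label{sec-limit}

In this section we prove that every ancient solution is of one of the kinds (i)--(iv). The
main step is the following.

\begin{prop}\label{prop-neck}
There is $\e>0$, depending only on the values of the weights, with the following property.
Suppose that at a time $t_0$, in some coordinate, the annulus $N_\e=\{\e\le|z|\le1/\e\}$
satisfies
$$\mu_{t_0}(N_\e)\le\e,\qquad A(N_\e,t_0)\le\e|t_0|,$$
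and that each complementary disk contains at least a third of the area. Then, as
$t\to-\infty$, $E(B_1,t)$ stays bounded, and $\mu_t(\{|z|<1/4\})$ and $\mu_t(\{|z|>4\})$
tend to $1$.
\end{prop}

\begin{proof}
For small $\e$ there are no marked points in $N_\e$. Let $N=N_{1/2}$. By Lemma \ref{lem-E}
we always have $E(B_1)\le CA(N)$. By the same lemma there is an absolute constant $K\ge1$
such that
\begin{equation}\label{eqn-K}
K^{-1}\le\frac{A(N)}{E(B(x,e^{-2}))}\le K\qquad
\text{if }\ \mu(N_{1/4})\le\tfrac12,\ \ |x|\le\tfrac1{16}.
\end{equation}
Put $E_0=A(N,t_0)$ and $y(t)=E_0/|t|\le\e$. Assume that $A(N,t)\le3K^2E_0$ on $[t_1,t_0]$.
We will improve this to $2K^2E_0$ at $t_1$, so that by continuity the assumption holds for
every $t_1$. The constants below do not depend on $\e$ or $t_1$, and $t\in[t_1,t_0]$.

\emph{Step 1: each side has mass $1+O(y)$.} Call one of the disks $\{|z|<1\}$,
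$\{|z|>1\}$ \emph{light} if its marked points have total weight less than $1$. That weight
is then at most $1-\e_0$, with $\e_0>0$ depending only on the weights. At least one disk is
light, because $|a|<2$. A disk which is not light has mass at least $1$ outside $N_\e$.

Suppose that $B_1$ is light, and let $3c_0=\min(4\pi\chi/3,2\pi\e_0)$. As long as
$A(B_{1/2},t)\ge c_0|t|$, Lemma \ref{lem-E}(b) gives $\mu_t(B_1)\ge1-Cy$, and so
$\kappa_t(B_1)\ge\e_0/2$. Then \eqref{eqn-area} gives $A(B_1,t)\ge3c_0|t|$, and therefore
$A(B_{1/2},t)\ge2c_0|t|$. By continuity these bounds hold on all of $[t_1,t_0]$. The other
disk is treated in the same way. As the total mass is $2$, both disks have mass $1+O(y)$.

\emph{Step 2: the neck is long.} Again let $B_1$ be light, and put $\ell(t)=y(t)^{-1/2}$.
Take the point $x$ of Lemma \ref{lem-conc} at time $t_1$. Since areas decrease in time,
this one point serves for all $t\in[t_1,t_0]$:
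$$A\big(B_{1/2}\setminus B(x,e^{-\ell(t)}),t\big)\le C\ell(t)E_0=Cy(t)^{1/2}|t| .$$
At $t_0$ this forces $B(x,e^{-\ell(t_0)})$ to meet $B_\e$, so $|x|\le1/16$. It also gives
$A(B(x,e^{-\ell(t)}),t)\ge c_0|t|$. By Lemma \ref{lem-E}(d) and Step 1,
$E(B(x,2e^{-\ell(t)}),t)\le CE_0$. Hence, by Lemma \ref{lem-E}(b),
\begin{equation}\label{eqn-mass}
\mu_t\big(B(x,2e^{-\ell(t)})\big)\ge1-Cy(t).
\end{equation}
The same argument applies to the other disk if it is light. Thus $\{|z|<1/4\}$ and
$\{|z|>4\}$ both have mass $1+O(y)$, and $\mu_t(N_{1/4})\le Cy$.

\emph{Step 3: the circumference hardly changes.} We may assume that $B_1$ is light. Use
cylindrical coordinates with $|z-x|=e^{-s}$, and let $F(s,t)=\log E(B(x,e^{-s}),t)$, which
is the circular mean of $\log\hat u$. Fix $t$, write $y=y(t)$ and $\ell=\ell(t)$, and let
$t'\in[\max(2t,t_1),t]$. By Step 1 and \eqref{eqn-mass}, throughout $[t',t]$ the annulus
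$\Omega=\{2<s<\ell-1\}$ has mass at most $Cy$, and $|F_s|\le Cy$ on it. In particular
$F(s,t)\ge F(2,t_0)-C$ on $\Omega$. By \eqref{eqn-K} and Lemma \ref{lem-E}(a) it follows
that $\hat u(t)\ge cE_0$ on $\Omega$.

From $\hat u(t')-\hat u(t)\ge\hat u(t)\log(\hat u(t')/\hat u(t))\ge0$ and \eqref{eqn-area}
we now get
$$cE_0\int_2^{\ell-1}\big(F(s,t')-F(s,t)\big)\,ds\le A(\Omega,t')-A(\Omega,t)\le Cy|t|=CE_0 .$$
Hence $F(2,t')-F(2,t)\le C/\ell+Cy\ell\le Cy^{1/2}$. Summing over the times $t=2^jt_0$
gives
$$F(2,t_1)-F(2,t_0)\le C\e^{1/2}\le\log2 .$$
By \eqref{eqn-K}, $A(N,t_1)\le2K^2E_0$. The assertion about the masses now follows from
Step 2.
\end{proof}

For each $t$ choose a \emph{balanced} coordinate, that is, one in which the area measure of
$g(t)$ on $S^2\subset\mathbb R^3$ has barycenter zero \cite{Her}.

\begin{prop}\label{prop-dich}
Either the solution is of kind {\rm(iii)} or {\rm(iv)}, or in the balanced coordinates
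$u(t)/|t|$ is bounded in $L^q$ as $t\to-\infty$, for some $q>1$. In the second case all
atoms of all limit points of $\mu_t$ have mass less than $1$.
\end{prop}

\begin{proof}
Write $u/|t|=e^{c(t)+V}$, where $V=-2\int\log(d(\cdot,\xi)/2)\,d\mu_t(\xi)\ge0$. The
normalization of the area bounds $c(t)$ from above. Suppose first that no limit point of
$\mu_t$ has an atom of mass at least $1$. Then for $t\ll0$ all disks of some fixed radius
have mass at most $1-\e'$, with $\e'>0$, and Jensen's inequality bounds $e^V$ in some $L^q$.

Otherwise $\mu_{t_k}\to\mu$ along a sequence $t_k\to-\infty$, where $\mu$ has such an atom.
By Fatou's lemma $\int e^V\to\infty$, so $c(t_k)\to-\infty$. Since $e^V$ is bounded in $L^1$
near every point of $\mu$-mass less than $1$, the normalized area concentrates on the atoms
of mass at least $1$. By the balancing condition there are two of them, they are antipodal,
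and each receives half of the area. Hence $\mu=[0]+[\infty]$ after a rotation, and
Proposition \ref{prop-neck} applies at $t_0=t_k$ for a large $k$. We fix that coordinate.

As $t\to-\infty$, $\log u(t)$ increases, and it is bounded in $L^1$ because $E(B_1,t)$ is
bounded. So it converges in $L^1$, and $\mu_t\to\mu_\infty=\kappa_\infty+\sum a_p[p]$ with
$\kappa_\infty\ge0$ of mass $\chi>0$. The measure $\mu_\infty$ gives mass $1$ to each of
$\{|z|\le1/4\}$ and $\{|z|\ge4\}$. If $\mu_\infty(\{x\})<1$, then Lemma \ref{lem-E}(b) bounds
the area near $x$ uniformly in time, and \eqref{eqn-area} shows that $\kappa_\infty=0$ near
$x$. So $\kappa_\infty$ is carried by atoms of $\mu_\infty$ of mass exactly $1$. If there are
two such atoms, then $\mu_\infty=[p]+[p']$, and we are in case (iv). If there is one, then
$\mu_\infty=[p]+\sum_{x\ne p}a_x[x]$ and $b_p=1$, and we are in case (iii).
\end{proof}

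\begin{prop}\label{prop-noncol}
In the second case of Proposition \ref{prop-dich}, the solution is of kind {\rm(i)} or
{\rm(ii)}. In case {\rm(ii)} one may define $r(t)$ by $A(B_{r(t)},t)=2\pi\chi|t|$, and $r$
is strictly monotone for $t\ll0$.
\end{prop}

\begin{proof}
We use an elementary fact: M\"obius maps relating two uniformly integrable families of
densities of fixed mass stay in a compact set. Let $t_k\to-\infty$ and $\Lambda>1$. Since
$u_t\le0$, the density $u(t_k)/|t_k|$ is bounded in $L^q$ in the coordinate balanced at
$\Lambda t_k$, as well as in the one balanced at $t_k$. So the two coordinates differ by
bounded maps. By Lemma \ref{lem-cpt} and a diagonal argument, the flows
$|t_k|^{-1}g(|t_k|\,\cdot)$ subconverge, in the coordinates balanced at $t_k$, to an ancient
solution. On the limit $H$ is constant, equal to $H(-\infty)$. If $H(-\infty)=0$, then
$H\equiv0$ by monotonicity, and we are in case (i).

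Otherwise, by Corollary \ref{cor-sol}, every limit is one of finitely many solitons
$S_{b,b'}$ with $b+b'=|a|$. Choose M\"obius maps $m_j$ such that the flows
$g_j=2^{-j}m_j^*g(2^j\,\cdot)$ approach this finite set. The maps $n_j=m_j^{-1}m_{j+1}$ are
bounded, and $g_{j+1}(\tau)=\frac12n_j^*g_j(2\tau)$. Passing to limits in this identity and
using \eqref{eqn-sol}, we see that the soliton is eventually independent of $j$. We also
see that $n_j(z)\to2^\gamma z$, after composing the $m_j$ inductively with rotations.

For large $j$, therefore, $n_j$ maps the disk $D=\{|z|\ge1\}\cup\{\infty\}$ into itself, and
is a uniform contraction in the coordinate $1/z$. The disks $m_j(D)$ decrease to a point
$p$. Since $m_j^{-1}(p)\in n_j\cdots n_{j+i}(D)$ for every $i$, we have
$m_j^{-1}(p)\to\infty$. A marked point $x\ne p$ eventually lies outside $m_j(D)$. As the
marked points of $g_j$ accumulate only at $0$ and $\infty$, this gives $m_j^{-1}(x)\to0$.
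Consequently $b=b_p$, $b'=a_p$ and $a_p<b_p<1$.

Take a coordinate with $p=\infty$ and a marked point at $0$. After corrections tending to
the identity, and rotations, we have $m_j(z)=r_jz$ with $r_{j+1}/r_j\to2^\gamma>1$. This
gives (ii) with the stated $r(t)$. The convergence is smooth near the unit circle, where
the flux of $\log\bar u$ determines the rate of change of the enclosed area. Hence
$tr'(t)/r(t)\to\gamma>0$.
\end{proof}

The four kinds are distinguished by the weak limit of $dA/|t|$ as $t\to-\infty$, in a fixed
coordinate. It has no atoms in case (i). It equals $4\pi\chi[p]$ in cases (ii) and (iii).
By \eqref{eqn-area} it equals $4\pi(1-a_p)[p]+4\pi(1-a_{p'})[p']$ in case (iv).

\section{The solutions with cylindrical ends}\label{sec-ends}

\begin{thm}\label{thm-ends}
For each admissible point in {\rm(iii)}, or pair in {\rm(iv)}, there is an ancient solution
with $c=1$. It is unique, up to dilations in case {\rm(iv)}.
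\end{thm}

Parabolic rescaling reduces the general case to $c=1$. Let $g_\infty=u_\infty g_{S^2}$ be
the flat limit, defined on $\Sigma=S^2\setminus\{p\}$ or $S^2\setminus\{p,p'\}$, with
Laplacian $\Delta_\infty$. Each end of $\Sigma$ is a half-cylinder $\{s\ge0\}$ with
$g_\infty=ds^2+d\theta^2$. If the end is at $z=\infty$, then $s=\log|z|+O(1)$. Let
$\Sigma_0$ be the complement of the ends. On the end at $p$ put $\al=2(1-a_p)$, and
similarly at $p'$. The area of an end in $g(t)$ is $2\pi\al|t|+o(|t|)$. Fix a smooth
function $\varrho\ge0$ on $\Sigma$ which vanishes on $\Sigma_0$ and equals $s/\al$ for
$s\ge1$ on each end.

The function $w=\log(u_\infty/u)$ satisfies
$$w\ge0,\qquad w_t=e^w\Delta_\infty w\ge0 .$$
It is subharmonic, so $w\to0$ locally uniformly on $\Sigma$ as $t\to-\infty$.

\begin{lem}\label{lem-decay}
For each $\eta>0$ there are $C,c>0$ such that $w\le Ce^{-c|t|}$ on
$\{\varrho\le(1-\eta)|t|\}$ for $t\ll0$.
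\end{lem}

\begin{proof}
Put an end at $z=\infty$, and let $F(\sigma)=\log E(B_{e^\sigma},t)$. It is concave, and
bounded above for large $\sigma$ since $u\le u_\infty$. Lemma \ref{lem-E}(b),(c) in the
coordinate $1/z$ give
\begin{equation}\label{eqn-tail}
A(\{|z|>2e^\sigma\})\le C\,e^{F(\sigma)}/|F'(\sigma)|\qquad\text{if }F'(\sigma)<0 .
\end{equation}
For $\sigma_0\le\sigma\le(1-\eta/4)\al|t|$, with $\sigma_0$ fixed and large, the left side is
at least $c\eta|t|$. Hence $F'\ge-C/(\eta|t|)$ and $F\ge-C_\eta$ in this range. Put
$k=1-\eta/2$. Lemma \ref{lem-E}(a) and subharmonicity give $w\le M$ on
$\Omega=\{\varrho\le k|t|,\ t\le t_*\}$, for some $M$ and $t_*$. Thus
$w_t\le e^M\Delta_\infty w$ on $\Omega$.

Choose $\Lambda\ge1$ such that $e^M\Delta_\infty\varrho^2\le\Lambda$ and
$e^M\Delta_\infty\cosh\beta\varrho\le\Lambda\beta^2\cosh\beta\varrho$ for all $0<\beta\le1$.
Take $\beta=k/\Lambda$. On each end $\max_\theta w$ is convex in $s$. So on the slice $t=t_0$
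of $\Omega$ we have $w\le o(1)+C\varrho/|t_0|$. Given $\e>0$, this is at most
$\e+C_\e\varrho^2/t_0^2$ when $t_0\ll0$. The supersolution
$$\e+C_\e\,\frac{\varrho^2+\Lambda(t-t_0)}{t_0^2}+2Me^{\Lambda\beta^2t}\cosh\beta\varrho$$
dominates $w$ at $t=t_0$, and is at least $M$ where $\varrho=k|t|$. Apply Lemma
\ref{lem-comp}(a), and let $t_0\to-\infty$ and then $\e\to0$. We obtain
$w\le2Me^{-\beta(k|t|-\varrho)}$ on $\Omega$.
\end{proof}

We may now define $\Psi=-\int_{-\infty}^tw$. It satisfies $\Delta_\infty\Psi=e^{-w}-1$, and
is exponentially small in the regions of Lemma \ref{lem-decay}. On each end,
$\Phi=s^2/2+\Psi$ solves
\begin{equation}\label{eqn-Phi}
\Delta\Phi=\hat u,\qquad \Phi_t=\log\Delta\Phi,
\end{equation}
with the flat Laplacian. At a fixed time $\log\hat u=-\al s+O(1)$, so $\Phi$ is a bounded
function plus a harmonic one. Since $\Phi\le s^2/2$, the harmonic part has no exponentially
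growing mode. Therefore
$$\Phi=L(t)s+O(1)\quad\text{as }s\to\infty,\qquad L(t)=\al|t|+L_0 .$$
Integrating $\Delta_\infty\Psi$ over $\Sigma$ gives
\begin{equation}\label{eqn-L}
4\pi\chi|t|=\operatorname{area}_{g_\infty}(\Sigma_0)+2\pi\sum_{\text{ends}}L(t).
\end{equation}
In case (iii) this determines $L_0$. In case (iv) it determines the sum of the two
constants, and a dilation changes their difference arbitrarily.

Define $Q$ by $Q''(y)=(1+e^{\al y})^{-1}$ and $Q(+\infty)=0$. Then
$\al Q'(y)=-\log(1+e^{-\al y})$. The functions $Q,Q'$ decay exponentially as
$y\to+\infty$, while $Q=y^2/2+O(1)$ and $Q'=y+O(1)$ for $y\le0$. The function
$$P(s,t)=s^2/2-Q(L(t)-s)$$
solves $P_t=\log P_{ss}$. It is the potential of a cigar with cone angle $\pi\al$.

\begin{prop}\label{prop-cigar}
On each end, $e(T):=\sup_{s\ge0}|\Phi-P|(\cdot,-T)\to0$ as $T\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: $e(T)=o(T^2)$.} Fix a small $\eta$, and work at the time $-T$ with $T$ large.
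Let $s_2=(1-\eta)\al T$. By Lemma \ref{lem-decay}, $|\Phi-P|\le1$ for $s\le s_2$, and
$\{s>s_2\}$ has area at most $C\eta T$. Here and in this step the constants are
independent of $\eta$.

Let $F$ be as in \eqref{eqn-tail}, and choose $\sigma_2=s_2+O(1)$ so that the circle
$|z|=e^{\sigma_2}$ lies in $\{s\le s_2\}$. Then $F(\sigma_2)=o(1)$, and
$\int_{\sigma_2}^\infty e^F\le C\eta T$ by Jensen's inequality. By concavity, for
$\sigma\ge\sigma_2+C\eta T$ we have
$$F'(\sigma)\le-\frac c{\eta T},\qquad F(\sigma)\le-\frac{c\,(\sigma-\sigma_2)}{\eta T}.$$
Integrating \eqref{eqn-tail} in $\sigma$ gives $\int_{s>s_2}(s-s_2)\hat u\le C\eta^2T^2$. The
same bound holds with $P_{ss}$ in place of $\hat u$.

The Dirichlet Green function of $\{s>s_2\}$, with source at $(s',\theta')$, is at most
$C(1+s'-s_2)$ plus an integrable logarithmic singularity. Since $\Phi-P$ is bounded and
$\hat u,P_{ss}\le1$, we conclude that $e(T)\le C\eta^2T^2$ for large $T$.

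\emph{Step 2: improvement by comparison.} Let $t\in[-T,-T/2]$, $0\le s_1\le L(-T/2)$ and
$|\la-1|\le1/10$. With $x=s-s_1$, $D=L(t)-s_1$ and $y=D/\la-x$, set
$$P_\la=\frac{s^2}2+(\la-1)\frac{x^2}2-\la Q(y)+(t+T)\log\la .$$
This is the potential of a cigar of a different width. Direct computation shows that
$\partial_tP_\la=\log\partial_s^2P_\la$, that $P_1=P$, and that $P_\la=L(t)s+O(1)$ as
$s\to\infty$. Also
\begin{equation}\label{eqn-dla}
\partial_\la P_\la=\frac{x^2}2-Q(y)+\frac D\la Q'(y)+\frac{t+T}\la .
\end{equation}

We compare $\Phi$ and $P_\la$ on the parabolic boundary of $\{s\ge0\}\times[-T,-T/2]$. Where
$s=0$, and where $t=-T$ and $s\le3\al T/4$, we have $y\ge cT$ and
$\Phi=s^2/2+O(e^{-cT})$. So there $P_\la-\Phi$ has the sign of $\la-1$, up to an error
$O(e^{-cT})$. Where $t=-T$ and $s\ge3\al T/4$, we have $x\ge cT$ and $cT\le D\le CT$, and
\eqref{eqn-dla} gives
$$\partial_\la P_\la=\tfrac12\min(x,D/\la)^2+O(T)\ge c_1T^2 .$$
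Put $\eta=e(T)/(c_1T^2)$, which is at most $1/10$ for large $T$ by Step 1. Then
$$P_{1-\eta}-Ce^{-cT}\le\Phi\le P_{1+\eta}+Ce^{-cT}$$
on the parabolic boundary. The differences are bounded and satisfy equations of the form
\eqref{eqn-diff}. By Lemma \ref{lem-comp}(a) the inequalities also hold at $t=-T/2$.

At that time, for a given $s$, choose $s_1=\min(s,L(-T/2))$. Then either $x=0$ and
$D\ge0$, or $D=0$ and $x\ge0$. In both cases $|\partial_\la P_\la|\le CT$ by
\eqref{eqn-dla}. Therefore
$$e(T/2)\le C\,e(T)/T+Ce^{-cT}.$$
Starting from Step 1 and applying this twice, we get $e(T)=o(T)$ and then $e(T)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ends}]
Let $u,\tilde u$ be two solutions. By \eqref{eqn-L} we may assume, after a dilation in case
(iv), that they have the same $L(t)$ on each end. Then $\delta=\tilde\Psi-\Psi$ is bounded
and satisfies \eqref{eqn-diff}. By Lemma \ref{lem-decay} and Proposition \ref{prop-cigar},
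$\sup|\delta|\to0$ as $t\to-\infty$. Lemma \ref{lem-comp}(a) gives $\delta\equiv0$, so
$u=\tilde u$.

For existence we glue cigars onto $g_\infty$, in the spirit of the construction from
travelling waves in \cite{DPKS}. Choose the constants $L_0$ so that \eqref{eqn-L} holds.
Let $\zeta(s)$ vanish near $s=0$ and equal $1$ for $s\ge1$. Put
$\Psi^*=-\zeta(s)Q(L(t)-s)$ on each end and $\Psi^*=0$ on $\Sigma_0$. For $t\le t_*\ll0$, the
function $u^*=(1+\Delta_\infty\Psi^*)u_\infty$ defines a metric with weights $a$ and area
$4\pi\chi|t|$. Moreover $\Psi^*_t=\log(u^*/u_\infty)+O(e^{-c|t|})$ uniformly on $\Sigma$.

Let $t_k\to-\infty$, and let $u_k$ be the solution with $u_k(t_k)=u^*(t_k)$. The bounded
function
$$\delta_k=\Psi^*(t_k)-\Psi^*(t)+\int_{t_k}^t\log(u_k/u_\infty)$$
satisfies $\Delta\delta_k=u_k-u^*$ and $\partial_t\delta_k=\log(u_k/u^*)+O(e^{-c|t|})$. By
Lemma \ref{lem-comp}(a), $|\delta_k|\le Ce^{-c|t|}$ on $[t_k,t_*]$. So
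$\osc\varphi_k(t)$ is bounded for each fixed $t\le t_*$, and Lemma \ref{lem-cpt} yields an
ancient solution $u$. It satisfies
$$\int_{t-1}^t\log(u/u_\infty)=\Psi^*(t)-\Psi^*(t-1)+O(e^{-c|t|}),$$
which tends to $0$ pointwise on $\Sigma$ as $t\to-\infty$. Since $u$ is monotone in time,
$u\to u_\infty$.
\end{proof}

\section{The solutions emerging from a soliton}\label{sec-soliton}

Fix $p$ with $a_p<b_p<1$, and a coordinate with $p=\infty$ and a marked point at $0$. Write
$S=S_{b_p,a_p}$. For any solution let $G(t)=g(t)/|t|$, and let $r(t)$ be the radius of the
disk $B_r$ which contains half of the area.

\begin{thm}\label{thm-uniq}
Two solutions $g,\tilde g$ of kind {\rm(ii)} with the same point $p$ differ by a parabolic
rescaling.
\end{thm}

\begin{proof}
For conformal metrics of equal area define $\|\tilde G-G\|=\|\nabla\delta\|_{L^2}$, where
$\Delta\delta$ is the difference of the conformal factors. This distance is M\"obius
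invariant, and continuous under $L^q$ convergence. For the difference of the potentials of
two solutions, \eqref{eqn-diff} gives
\begin{equation}\label{eqn-energy}
\frac d{dt}\int|\nabla\delta|^2=-2\int\omega\,\delta_t^2 .
\end{equation}
The computation is justified because $\delta_t$ is bounded and $\Delta\delta\in L^q$.
Applied to $\tilde g$ and a rescaling of $g$, it gives
\begin{equation}\label{eqn-grow}
\|\tilde G(t/\la)-G(t'/\la)\|\le\la\,\|\tilde G(t)-G(t')\|\qquad(\la\ge1).
\end{equation}

Choose $t_*$ so that $r$ is strictly monotone on $(-\infty,t_*]$, and set
$$\mathcal D(t)=\min_{t'\le t_*}\|\tilde G(t)-G(t')\| .$$
The minimum exists, since the area of $G(t')$ concentrates at a point as $t'\to-\infty$.
Choosing $t'$ with $r(t')=\tilde r(t)$ shows that $\mathcal D(t)\to0$ as $t\to-\infty$.

\begin{claim}
There is $K>2$ such that $\mathcal D(t/K)\le\mathcal D(t)/2$ for all $t\ll0$.
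\end{claim}

The claim implies that $\mathcal D(t)=0$ for $t\ll0$. So $\tilde G(t)=G(t')$, where
$t'=r^{-1}(\tilde r(t))$. By \eqref{eqn-grow} the ratio $t'/t$ is constant, and the theorem
follows.

To prove the claim, fix $K$ and suppose that it fails along a sequence $t_k\to-\infty$. Let
$d_k=\mathcal D(t_k)$, attained at $t_k'$. Since $d_k\to0$, we have
$r(t_k')/\tilde r(t_k)\to1$ and $t_k'\to-\infty$. By \eqref{eqn-grow}, $d_k>0$. In the
coordinate $z/\tilde r(t_k)$, both flows $|t_k|^{-1}\tilde g(|t_k|\tau)$ and
$|t_k'|^{-1}g(|t_k'|\tau)$ converge to $S$. Let $\tilde\varphi_k,\varphi_k$ be their
potentials. Put $\delta_k=(\tilde\varphi_k-\varphi_k)/d_k$, with mean zero at $\tau=-1$. Then
$\|\nabla\delta_k(-1)\|_{L^2}=1$.

\emph{The linearized equation.} On compact subintervals of $[-1,0)$ the coefficients
$\omega_k$ are bounded below and converge to $u_S$ in $L^q$. By \eqref{eqn-energy},
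$\delta_k$ is bounded in $L^\infty_\tau H^1$, and $\omega_k^{1/2}\partial_\tau\delta_k$ is
bounded in $L^2_\tau L^2$. Hence $\Delta\delta_k$ is bounded in $L^2_\tau L^{q'}$ for some
$q'>1$. The embedding $W^{2,q'}\subset H^1$ is compact. By the Aubin-Lions lemma, a
subsequence of $\delta_k(\tau)$ converges in $H^1$ for almost every $\tau$. The limit
$\delta$ solves $u_S\delta_\tau=\Delta\delta$, with $\|\nabla\delta(-1)\|_{L^2}\le1$.

In the variables $s-\gamma\log|\tau|$, $\theta$ and $-\log|\tau|$, this is the heat equation
of the operator in Corollary \ref{cor-sol}. Its Dirichlet form is comparable to
$\int|\nabla\delta|^2$, which is invariant under dilations. So, up to functions of time
alone,
\begin{equation}\label{eqn-spec}
\delta(\tau)=c_1|\tau|f_S(\tau)+\delta^\perp(\tau),\qquad
\|\nabla\delta^\perp(\tau)\|_{L^2}\le C|\tau|^{1+\e_1},
\end{equation}
where $C$ depends only on $S$.

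\emph{Removing the neutral mode.} The $\varphi_k$ are concave in $\tau$ and converge
uniformly, and $\psi_S$ is continuous. Hence $\psi_k\to\psi_S$ and $f_k\to f_S$ uniformly on
compact time intervals. Since $\Delta f_k$ is bounded in $L^1$,
$$\int|\nabla(f_k-f_S)|^2\le C\sup|f_k-f_S|\to0 .$$
In the same way $f_S$ is continuous in $\tau$ with values in $H^1$.

Choose $\tau\in[-2/K,-1/K]$ at which $\delta_k(\tau)$ converges in $H^1$, and let
$\tau_k=\tau e^{-c_1d_k}$. From $\partial_\tau(\varphi_k/|\tau|)=f_k/|\tau|$ we get
$$\frac{\varphi_k(\tau_k)}{|\tau_k|}-\frac{\varphi_k(\tau)}{|\tau|}
=d_k\big(c_1f_S(\tau)+o(1)\big)\qquad\text{in }H^1 .$$
Subtract this from $d_k\delta_k(\tau)/|\tau|$ and use \eqref{eqn-spec}. The result is
$$\|\tilde G(|t_k|\tau)-G(|t_k'|\tau_k)\|\le\big(C|\tau|^{\e_1}+o(1)\big)d_k .$$
By \eqref{eqn-grow} with $\la=K|\tau|\le2$, we conclude that
$\mathcal D(t_k/K)\le(2C(2/K)^{\e_1}+o(1))\,d_k$. This is a contradiction if $K$ was chosen
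large enough.
\end{proof}

\begin{thm}\label{thm-ex}
There is a solution of kind {\rm(ii)} with the given point $p$.
\end{thm}

\begin{proof}
For any solution let $\Theta(t)$ be the oscillation of a function whose Laplacian is the
difference of the conformal factors of $G(t)$, written in the coordinate $z/r(t)$, and of
$S(-1)$. Both $r$ and $\Theta$ are continuous in $t$, and under convergence of flows. We
will use the following observation. If an ancient solution has $\Theta\le1$ for $t\ll0$,
then in the coordinates $z/r(t)$ no limit of the area measures of $G(t)$ has an atom. So if
$\lim dA/|t|$ has an atom in the coordinate $z$, it is a single atom at $0$ or at $\infty$.

For $r_0\ge1$ consider the solution on $[-1,0)$ with weights $a$ whose initial value, in the
coordinate $z/r_0$, is given by $\psi(-1)=\psi_S(-1)+\text{const}$. As $r_0\to\infty$, the
marked points other than $p$ tend to $0$ in this coordinate. By Lemmas \ref{lem-exist} and
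\ref{lem-cpt} and forward uniqueness, these solutions converge to $S$. Their potentials
converge uniformly up to $t=-1$.

\begin{claim}
Take a sequence of these solutions and times $t_k$ such that $\Theta\le1$ on $[-1,t_k]$ and
$\min_{[-1,t_k]}r\to\infty$. Then the flows $|t_k|^{-1}g(|t_k|\,\cdot)$, in the coordinates
$z/r(t_k)$, converge to $S$ on $[-1,0)$.
\end{claim}

If $t_k$ stays away from $0$, this has just been shown. If $t_k\to0$, apply Lemma
\ref{lem-cpt} from the time $\Lambda t_k$, in the coordinate $z/r(\Lambda t_k)$, for each
$\Lambda>1$. It shows that $r(\Lambda t_k)/r(t_k)$ is bounded above and below. It also yields
an ancient limit with weight $b_p$ at $0$ and weight $a_p$ at $\infty$, on which $r(-1)=1$
and $\Theta\le1$ for $t\le-1$. These weights are unequal, so the limit does not have
constant curvature \cite{T1}. By Section \ref{sec-limit} and the observation, it is of kind
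(ii) or (iii), with distinguished point $0$ or $\infty$. As $a_p<b_p<1$, the only
possibility is kind (ii) with the point $\infty$. By Theorem \ref{thm-uniq} the limit is a
rescaling of $S$, that is, a dilate of $S$. Since $r(-1)=1$, it is $S$. This proves the
claim.

By the claim and \eqref{eqn-sol} there is $R_0$ such that, whenever $\Theta\le1$ and
$r\ge R_0$ on $[-1,t]$, we have
$$\Theta(t)\le1/2,\qquad r(t/2)\le2^{-\gamma/2}r(t).$$
For large $r_0$ we have $\Theta(-1)<1$ and $r(-1)>R_0$. By continuity there is a first time
$t'$ with $r(t')=R_0$, and $\Theta\le1$ on $[-1,t']$. Moreover $t'\to0$ as $r_0\to\infty$,
because the solutions converge to $S$ in the coordinate $z/r_0$.

Now rescale by $|t'|^{-1}$, keeping the coordinate $z$. As in the proof of the claim, a
subsequence converges to an ancient solution, this time with weights $a$. It has
$\Theta\le1$ for $t\le-1$, and $r(-2^j)\ge2^{j\gamma/2}R_0$. So its normalized area
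concentrates at $p$ alone as $t\to-\infty$. Since $b_p<1$, it is of kind (ii) with the point
$p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The alternative (i)--(iv) is given by Propositions \ref{prop-dich} and \ref{prop-noncol}.
Existence and uniqueness are Theorems \ref{thm-ends}, \ref{thm-uniq} and \ref{thm-ex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-orb}]
A point of order $n$ has weight $1-1/n$, and orbifold flows are solutions in our sense.
Conversely, in a uniformizing chart our solutions have $\log\bar u$ bounded. Using the
cutoffs $\eta_j$, they solve the equation weakly across the origin, and so they are smooth.

Kind (i) does not occur, because the two weights are unequal. Two distinct orders
$m,n\ge2$ have total weight greater than $1$. So kind (iii) does not occur, and in kind
(ii) only one point other than $p$ is marked, which gives the soliton. All admissible
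choices of $p$ in (ii), and of the pair in (iv), are M\"obius equivalent. Finally, rotations
preserve $g_\infty$ and the constants $L_0$. So the solution of kind (iv) is rotationally
symmetric, by the proof of Theorem \ref{thm-ends}.
\end{proof}

\end{document}
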